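\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\noindent
{\LARGE\bf Logarithmic coupling windows for ergodicity breaking in expanding coupled maps}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider $N$ doubling maps of the circle with piecewise affine mean-field coupling of strength $\epsilon<\frac12$. Symmetry breaking of their absolutely continuous invariant measures has been proved for $3\le N\le6$. Simulations suggest that it occurs for all larger $N$, above a threshold that stays away from $\frac12$. We prove that, for every even $N\ge6$ and $1-2\epsilon\le c_0/\log^2N$, there are $2N$ disjoint invariant unions of polytopes, which break both the sign-flip and the permutation symmetry. When $N$ is a power of $2$, the sign flip is broken as soon as $1-2\epsilon\le c_0/\log N$. Conversely, the regions that host these sets contain no invariant open set when $1-2\epsilon\ge C_0\log\log N/\log N$. Thus, at a fixed coupling close to $\frac12$, these phases exist in very large systems but do not survive the thermodynamic limit. The proofs are analytic.
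\end{abstract}

\section{Introduction}
An irreducible Markov chain on a finite set has a single equilibrium. For this reason, the standard stochastic models of interacting particles break their symmetries only at infinite size. Deterministic chaos is not bound by this restriction: an expanding map in finite dimension may have several ergodic {\bf absolutely continuous invariant measures} (ACIM), exchanged by its symmetries. It is then natural to ask how such phases depend on the number of particles.

The globally coupled doubling maps $F_{N,\epsilon}$ \cite{KY10,F14} are a basic test case. They are expanding for $\epsilon<\frac12$, and their ACIM is unique at weak coupling \cite{KK92}. Closer to $\epsilon=\frac12$, asymmetric invariant unions of polytopes have been constructed analytically for $N=3,4$ \cite{F14,SB16,S18,FS22}. Fernandez \cite{F20} obtained them by an exact computer construction for $3\le N\le6$, at particular values of $\epsilon$. His algorithm did not terminate for $N=7$. Fernandez and Vernier \cite{FV22} reached arbitrary dimension, but for substitute maps of the simplex.

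The simulations in \cite{F20} indicate symmetry breaking for all $N\ge3$ up to about $200$. For even $N$, the threshold is close to $0.42$ and hardly depends on $N$, while the order parameter is close to $1/N$. Invariant sets with the symmetry of the permutations of $N-1$ particles have also been observed \cite{FV22}. This raises two questions. Do asymmetric phases exist in large systems? If so, do they persist as $N\to\infty$ at fixed coupling?

We address both questions for even $N$, among configurations in which the particles are spread almost evenly around the circle, with at most one defect (Section 2). Let $\delta_N$ be the supremum of the widths such that this class contains an asymmetric invariant union of polytopes whenever $1-2\epsilon$ is positive and below that width. The results of Section \ref{S-RES} give
\[
\frac{c_0}{\log^2N}\le\delta_N\le C_0\frac{\log\log N}{\log N}\qquad\text{for every even }N\ge6,
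\]
and $\delta_N=(\log N)^{-1+o(1)}$ along the powers of $2$. The phases with one defect have the symmetry and the order parameter seen in the simulations. For these phases, however, a threshold independent of $N$ is impossible.

The proofs rest on an exact reduction of the dynamics to a network of comparisons wired by the perfect shuffle (Section 3). Two ideas are borrowed from the study of such networks. Confinement combines an exponential potential with expansion of the network, as in local load balancing \cite{G99}. Escape uses random relative shifts of blocks of inputs, an idea of Plaxton and Suel \cite{PS94}. We do not treat odd $N\ge7$, and we do not prove ergodicity outside the window. These issues are discussed in Section 5.

\section{Expanding globally coupled maps and regular configurations}
Let $g$ be the $1$-periodic function with $g(u)=u$ for $|u|<\frac12$. The map $F_{N,\epsilon}$ of $\T^N$ is given by
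\[
(F_{N,\epsilon}u)_i=2u_i+\frac{2\epsilon}N\sum_{j=1}^Ng(u_j-u_i)\ \text{mod}\ 1 .
\]
We assume $0\le\epsilon<\frac12$ and put
\[
\delta=1-2\epsilon,\qquad\lambda=1+\delta .
\]
A {\bf configuration} is a point of $\T^N$ modulo a common rotation of its coordinates. The map induced on configurations is the map $G=G_{N-1,\epsilon}$ of $\T^{N-1}$ studied in \cite{F20}. It is piecewise affine with derivative $\lambda\,\mathrm{Id}$, and it commutes with the permutations of the particles and with the {\bf sign flip} $u\mapsto-u$. We discard the null set of orbits that meet a discontinuity, and invariance always means forward invariance modulo null sets.

\begin{Def}[\cite{F20}]
An {\bf InAsUP} is a non-empty finite union $P$ of open polytopes that is invariant under $G$ and satisfies $P\cap-P=\emptyset$.
\end{Def}

Tsujii \cite{T01} proved that every expanding piecewise affine map of a polyhedron, with finitely many polyhedral pieces, has an ergodic ACIM. Hence each invariant union of polytopes carries one. Taking preimages in $\T^N$ gives the same conclusion for $F_{N,\epsilon}$.

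From now on, $N=2m\ge6$ is even. A {\bf state} consists of
\begin{itemize}
\item a bijection between the particles and the {\bf sites} $k\in\Z_N$;
\item a real {\bf height} $z_k$ for the particle at each site $k$;
\item at most one {\bf marked} site $h$, which must satisfy $z_h<z_{h+1}$.
\end{itemize}
The state represents the configuration in which the particle at site $k$ has position
\begin{equation}\label{POS}
\frac1N\Big(k+\mathbf 1_{k=h}+\frac\delta2z_k\Big).
\end{equation}
It is {\bf regular} if $\delta\osc z<1$, where $\osc z=\max z-\min z$. Let $\cR_0$ be the set of configurations represented by regular unmarked states. For $1\le i\le N$, let $\cR_i$ be the set of those represented by regular states whose marked particle is $i$.

In units of $1/N$, all gaps between neighbours in a regular configuration lie in $(\frac12,\frac32)$, with two exceptions. The gap before a marked particle lies in $(\frac32,\frac52)$, and the gap after it lies in $(0,\frac12)$. The sign flip reverses the order of these two gaps. Consequently,
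\[
\cR_0=-\cR_0,\ \pm\cR_1,\dots,\pm\cR_N\quad\text{are pairwise disjoint.}
\]
Moreover, a configuration determines its regular state, up to a rotation of the sites and the addition of a constant to all heights.

\section{Reduction to a network of comparisons}
We define a dynamics on states, called the {\bf network}. At each step, every particle moves to a new site, and its height $z$ becomes $\lambda z+\kappa$, where $\kappa$ is called its {\bf kick}. The rules are as follows.
\begin{itemize}
\item[(R)] The particles at the antipodal sites $k$ and $k+m$ are compared. The lower one goes to $2k$ with kick $+1$. The higher one goes to $2k+1$ with kick $-1$.
\item[(M)] In a marked state, let $a,b,d,c$ be the particles at $h,h+1,h+m,h+m+1$ respectively. They obey the following rule instead of (R). The particle $a$ stays marked, and $d$ goes to $2h$ with kick $+1$. Let $\omega=1$ if $z_c<z_a$, and $\omega=0$ otherwise.

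If $\omega=0$, then $a$ goes to $2h+1$ with kick $+1$, and $b,c$ follow (R).

If $\omega=1$, then $c,a,b$ go to $2h+1,2h+2,2h+3$ with kicks $3,-1,-1$.
\end{itemize}
In both cases the new successor of $a$ was higher than $a$ and receives the same kick. So the condition $z_h<z_{h+1}$ is preserved. This is why the mark never passes to another particle.

\begin{Lem}\label{NET}
If a state is regular, then its image under the network represents the image of its configuration under $G$. If the two configurations lie in the same set $\cR_i$, $0\le i\le N$, then the image state is regular.
\end{Lem}
\begin{proof}
Let $\eta_k=\mathbf 1_{k=h}+\frac\delta2z_k$, and index the positions by sites. If $k,l$ are not antipodal, take $k-l$ in $(-m,m)$. Regularity gives
\[
Ng(u_k-u_l)=k-l+\eta_k-\eta_l,
\]
except that, when $\omega=1$, one must add $N$ for the pair $(c,a)$ and subtract $N$ for $(a,c)$. For antipodal sites, $Ng(u_k-u_l)=\eta_k-\eta_l-m\,\mathrm{sgn}(\eta_k-\eta_l)$. Summing, with $\bar\eta$ the mean of $\eta$, we get
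\[
\sum_lg(u_k-u_l)=\eta_k-\bar\eta+\tfrac12\kappa_k-\mathbf 1_{k=h}.
\]
Up to a common constant, $N$ times the new position is therefore
\[
2k+\tfrac12(1-\kappa_k)+2\cdot\mathbf 1_{k=h}+\tfrac\delta2(\lambda z_k+\kappa_k).
\]
This is \eqref{POS} for the image state.

Now take two particles with old heights $z,z'$ that land on consecutive sites, in this order. Their new gap, in units of $1/N$, is a non-negative constant plus $\frac{\lambda\delta}2(z'-z)$. Inspection of the rules shows that this constant is at least $1$ unless $z'>z$. So all new gaps are positive, and the new sites give the cyclic order of the new positions. This order and the marked particle determine the heights up to a constant, which proves the second assertion.
\end{proof}

Every move has the form $k\mapsto2k+e$ with $-1\le e\le2$. The particles $c$ and $d$ land within distance $2$ of the marked site, and a distance $\rho$ to that site becomes at most $2\rho+3$ in one step. Hence
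\begin{equation}\label{RET}
\text{two visits of one particle to the roles $c,d$ are more than $\log_2(N/5)$ steps apart.}
\end{equation}

\section{Analytic proof of ergodicity breaking}
\subsection{Results and principles of the construction}\label{S-RES}
There are absolute constants $c_0,C_0>0$ for which the following three statements hold. We write $\{x\}\in[0,1)$ for the representative of $x\in\T$.

\begin{Thm}\label{MAIN}
Let $N\ge6$ be even and $0<1-2\epsilon\le c_0/\log^2N$. For every particle $i$, there is an InAsUP $P_i\subset\cR_i$. The $2N$ sets $\pm P_i$ are pairwise disjoint, so that $G$ and $F_{N,\epsilon}$ have at least $2N$ ergodic ACIM. Moreover, $P_i$ carries an ACIM $\mu$ such that, for all $j\ne i$,
\begin{equation}\label{OP}
\int\{u_j-u_i\}\,d\mu=\frac12-\frac{1+O(\delta\log^2N)}N .
\end{equation}
\end{Thm}

\begin{Thm}\label{POW}
Let $N=2^n\ge8$ and $0<1-2\epsilon\le c_0/\log N$. Then $\cR_0$ contains an InAsUP.
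\end{Thm}

\begin{Thm}\label{ESC}
Let $N\ge6$ be even and $1-2\epsilon\ge C_0\log\log N/\log N$. Then none of the sets $\cR_0,\pm\cR_1,\dots,\pm\cR_N$ contains a non-empty invariant open set.
\end{Thm}

Every invariant subset of $\cR_i$, $i\ge1$, is asymmetric. To prove Theorem \ref{MAIN}, it therefore suffices to confine the heights. Index them by particles and regard them modulo constants. We shall find an integer $T$ and a bounded open polytope $K\ni0$, symmetric in the particles $j\ne i$, with the following {\bf trapping property}:
\begin{quote}
If $i$ is marked and the heights are in $K$, then the state stays regular with $\osc z=O(\log^2N)$ for $T$ steps, and its heights are in $K$ at time $T$.
\end{quote}
Let $P_i$ be the set of configurations visited during these steps, for all initial assignments of the particles to the sites. By Lemma \ref{NET}, it is an invariant finite union of open polytopes contained in $\cR_i$.

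The set $P_i$ is invariant under the permutations that fix $i$. Averaging an ACIM over these permutations gives $\mu$. By \eqref{POS}, the mean of $N\{u_j-u_i\}$ over $j\ne i$ equals $\frac{N-2}2+O(\delta\osc z)$ at every point of $P_i$. This yields \eqref{OP}.

\subsection{Details of the construction}
Below, $C$ denotes absolute constants that may change from line to line.

\subsubsection{Trapping for large populations}
Let $\tau>0$ be a small absolute constant, and let $N\ge N_0(\tau)$. Put
\[
T=2\lceil\log_2N\rceil,\qquad\theta=\tau/T,\qquad R=2T^2/\tau,
\]
and assume $\delta\le\tau^2/T^2$. With sums running over the unmarked particles, define
\[
V^\pm=\sum_je^{\pm\theta z_j},\qquad p^\pm(j)=\frac{e^{\pm\theta z_j}}{V^\pm},\qquad W=\log\frac{V^+V^-}{N^2}.
\]
The function $W$ is convex and does not change when a constant is added to the heights. A subscript $t$ will denote time.

Suppose that $W_0\le2$. The unmarked heights then have oscillation at most $(2+2\log N)/\theta\le R/2$. As long as this oscillation is at most $R$, the increments $\delta z_j+\kappa_j$ have oscillation at most $5$. So it remains at most $R$ up to time $T$, and
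\begin{equation}\label{SLOW}
e^{-5\theta}\le p^\pm_{t+1}(j)/p^\pm_t(j)\le e^{5\theta},\qquad W_t\le3 .
\end{equation}

Call two unmarked particles {\bf partners} if their sites are antipodal. Every unmarked particle except $d$ has a partner. The kicks of the unmarked particles are those of rule (R) between partners, plus $1$ for $d$, plus $2\omega$ for $c$. For $p=p^\pm$, put
\[
X_t=\sum_{\text{partners }\{j,j'\}}|p_t(j)-p_t(j')|,\qquad S_t=p_t(c_t)+p_t(d_t),
\]
and $X=\sum_{t<T}X_t$, $S=\sum_{t<T}S_t$. Let also $\Ent(p)=\sum_jp(j)\log(Np(j))$.

The next statement says that the weights cannot remain uneven unless partners often have different weights. It is proved in Appendix \ref{A-MIX}.

\begin{Lem}\label{MIX}
For either sign, we have
\begin{itemize}
\item[(i)] $\Ent(p_t)\le C(1+X)$ for $0\le t\le T$;
\item[(ii)] $S\le C(1+X)/T$;
\item[(iii)] $\|p_T-\frac1N\|_1\le C(X+S+\tau+\frac1N)$, where the marked particle has weight $0$.
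\end{itemize}
\end{Lem}

Hoeffding's lemma states that $\log\mathbb Ee^{Y}\le\mathbb EY+(\osc Y)^2/8$. Apply it to $Y=\pm\theta(\delta z+\kappa)$ under $p^\pm_t$, and use the identity
\[
\theta\sum_j(p^+(j)-p^-(j))z_j=\Ent(p^+)+\Ent(p^-)+W .
\]
The result is
\[
W_{t+1}-W_t\le\delta\big(\Ent(p_t^+)+\Ent(p_t^-)+W_t\big)-\theta(X_t^++X_t^-)+2\theta S_t^++7\theta^2 .
\]
Let $\mathcal X=X^++X^-$. We have $\delta T\le\tau\theta$ and $T\theta=\tau$, and we may assume $1/T\le\tau$. Summing over $t$ and using (i) and (ii) gives
\[
W_T-W_0\le\theta\big(-\mathcal X+C\tau(1+\mathcal X)\big).
\]
For small $\tau$, there are two cases.
\begin{itemize}
\item If $\mathcal X\ge\sqrt\tau$, then $W_T\le W_0-\theta\sqrt\tau/2$.
\item If $\mathcal X<\sqrt\tau$, then (ii) and (iii) give $\|p^\pm_T-\frac1N\|_1<\frac14$. For each sign, fewer than $N/2$ particles have weight below $\frac1{2N}$. So some $j$ has both weights at least $\frac1{2N}$, and
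\[
e^{W_T}=\big(N^2p_T^+(j)p_T^-(j)\big)^{-1}\le4 .
\]
\end{itemize}
In both cases $W_T\le2-\theta\sqrt\tau/2$. Choose a symmetric open convex polytope $K'$ that contains the compact convex set $\{W\le2-\theta\sqrt\tau/2\}$ and is contained in $\{W<2\}$. Unmarked heights that start in $K'$ are in $K'$ at time $T$.

It remains to control the marked particle. Let $y$ be its height minus the mean unmarked height. Since $z_a<z_b$, we always have $y<R$. The next value of $y$ is
\[
\lambda y+1-2\omega-\frac{1+2\omega}{N-1}.
\]
If $-R-3<y<-R$, then $\omega=0$ and $y$ increases. If $y\ge-R$, the next value exceeds $-R-3$. Thus the condition $y>-R-3$ is preserved, and $\delta\osc z\le\delta(2R+3)<1$. The polytope $K$ defined by $K'$ and $-R-3<y<R$ has the trapping property.

\subsubsection{Trapping for the remaining populations}
Only finitely many even $N<N_0$ remain, so the constants in this subsection may depend on $N$. The kicks in a marked state add up to $2$. The next statement shows that the highest particles receive less than their share. It is proved in Appendix \ref{A-TOP}.

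\begin{Lem}\label{TOP}
Let $T=2N^2$. Suppose that the particles of a set $U$, with $0<|U|<N$, are higher than all the others during $T$ steps of a marked orbit. Then the sum of their kicks over these steps is at most $2T|U|/N-1$.
\end{Lem}

Normalise the heights to have mean zero. Suppose that their Euclidean norm satisfies $|z|\le R$, and that $\delta\le R^{-2}$, with $R$ large. The state stays regular for $T$ steps, and
\[
z(T)=z+k+O(1/R),
\]
where $k=O(1)$ is the centred vector of accumulated kicks. Let $z_{(1)}\ge\dots\ge z_{(N)}$ be the ordered initial heights, and let $U_s$ consist of the $s$ highest particles. Summation by parts gives
\[
\langle z,k\rangle=\sum_{s<N}(z_{(s)}-z_{(s+1)})\sum_{j\in U_s}k_j .
\]
If $z_{(s)}-z_{(s+1)}>4T$, then $U_s$ stays on top for $T$ steps, and the inner sum is at most $-1$ by Lemma \ref{TOP}. The other terms are $O(1)$. Since $\osc z\ge|z|/\sqrt N$, we obtain
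\[
|z(T)|^2\le|z|^2-2|z|/\sqrt N+O(1)\le R^2-1
\]
for $R$ large enough. Any symmetric open polytope between the closed ball of radius $\sqrt{R^2-1}$ and the open ball of radius $R$ has the trapping property. This completes the proof of Theorem \ref{MAIN}.\hfill$\Box$

\subsubsection{A wider window for powers of two}
We now prove Theorem \ref{POW}. Put $\Lambda=\lambda^n=1+\nu$ and $l=1/\lambda$. By the choice of $c_0$, we may assume that $\nu$ is below any given absolute constant. Note that $0\le1-l\le\delta\le\nu/n\le\nu/3$.

Write the sites as binary words $s_1\dots s_n$. Rule (R) compares words that differ in the leading digit, and moves that digit to the last place. If we follow the digits and rescale the heights, then $n$ steps of the network form the following {\bf round}. For $j=1,\dots,n$ in turn, step $j$ replaces each pair $(z|_{s_j=0},z|_{s_j=1})$ by
\[
(\min+k_j,\ \max-k_j),\qquad k_j=\lambda^{1-j}.
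\]
Then all heights are multiplied by $\Lambda$.

Let $\partial_jz=\frac12(z|_{s_j=0}-z|_{s_j=1})$. Step $j$ keeps the mean of each pair and replaces $\partial_jz$ by $k_j-|\partial_jz|$. Since $\min$ and $\max$ are monotone and commute with adding constants, step $j$ also has the following property.
\begin{quote}
$(*)$ A bound on $z(s)-z(s')$, with $s_j=s'_j$, is preserved if it holds for both values of $s_j$.
\end{quote}

\emph{Digits $j\ge3$.} The map $t\mapsto\Lambda(1-|t|)$ sends each of the intervals
\[
I=[-2\nu,2\nu],\qquad J=[\Lambda(1-2\nu),\Lambda]
\]
into the other. We require that $\partial_jz/k_j\in I$ everywhere, for all $j\ge3$. By $(*)$, this holds with $J$ after one round, and with $I$ again after two rounds.\footnote{A one-dimensional map with a similar band structure underlies the symmetric invariant set found in \cite{S18} for $N=4$.}

\emph{Digits $1$ and $2$.} On each square obtained by fixing $s_3,\dots,s_n$, write
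\[
z=\text{const}+\alpha(-1)^{s_1}+\beta(-1)^{s_2}+\gamma(-1)^{s_1+s_2}.
\]
We require that every square satisfies
\begin{equation}\label{SQ}
\begin{array}{ll}
1-0.1\nu\le\alpha+\gamma\le\Lambda,\qquad&|\alpha-\gamma|\le\Lambda\nu,\\
l-0.1\nu\le\beta+\gamma\le\Lambda l,&-\Lambda\nu\le\beta-\gamma\le0.4\nu,\\
l-0.3\nu\le\alpha+\beta\le1+1.2\nu,&|\alpha-\beta|\le\Lambda^2\nu .
\end{array}
\end{equation}
All these requirements hold strictly when $z$ does not depend on $s_3,\dots,s_n$ and
\[
\alpha=\gamma=\tfrac12+\tfrac\nu4,\qquad\beta=l-\tfrac12+\tfrac\nu4 .
\]
So they define a polytope with non-empty interior. In this polytope, $\alpha,\beta,\gamma$ are all $\frac12+O(\nu)$.

Step 1 makes the coefficient $\gamma$ negative, and step 2 makes it positive again. After these two steps the coefficients are
\[
\alpha'=1-\max(\alpha,\gamma),\qquad\beta'=l-\max(\beta,\min(\alpha,\gamma)),\qquad\gamma'=\min(\alpha,\beta,\gamma).
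\]
In particular, $\alpha'+\beta'$ equals $1+l$ minus the sum of the two largest of $\alpha,\beta,\gamma$, and $\beta'-\gamma'=l-\beta-\min(\alpha,\gamma)$. From \eqref{SQ} we get
\[
\begin{array}{ll}
1-\Lambda^2\nu\le\alpha'+\gamma'\le1,&-\nu\le\alpha'-\gamma'\le1-l+0.1\nu,\\
l-\Lambda^2\nu\le\beta'+\gamma'\le l,&-\nu\le\beta'-\gamma'\le0.3\nu,\\
l-1.2\nu\le\alpha'+\beta'\le l+0.1\nu,\qquad&-\Lambda\nu\le\alpha'-\beta'\le1-l+0.4\nu .
\end{array}
\]
Each of these six quantities is half the difference between two heights in the square. By $(*)$, the bounds survive steps $3,\dots,n$. For small $\nu$, multiplication by $\Lambda$ then restores \eqref{SQ}.

Our polytope therefore returns into itself after two rounds. At all times $\osc z=O(n)$, so the states are regular. Let $P\subset\cR_0$ be the union of the first $2n$ iterates of its interior, for all assignments of the particles. This is an invariant union of open polytopes.

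\emph{Asymmetry.} At all times, $\partial_jz$ has oscillation at least $\frac12$ for $j=1,2$, and $O(\nu)$ for $j\ge3$. As $n\ge3$, the places of these two cyclically consecutive digits determine the time modulo $n$. That time determines the sign of $\gamma$.

Suppose that the open set $P\cap-P$ is not empty. Then two orbits of the above kind satisfy $\tilde z_k=-z_{q-k}+\text{const}$ for some $q\in\Z_N$. Rule (R) preserves this relation and replaces $q$ by $2q+1$. After $n$ steps we have $q=-1$, so that $k\mapsto q-k$ complements every digit. The two orbits then have their special digits at the same places, but opposite signs of $\gamma$. This is a contradiction.\hfill$\Box$

\subsection{Escape outside the window}
We finally prove Theorem \ref{ESC}. By symmetry, it is enough to consider $\cR_i$ with $0\le i\le N$. We may assume that $N$ is large, because the hypothesis is void for bounded $N$ once $C_0$ is large. Put $T=\lfloor\frac12\log_2N\rfloor$.

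A {\bf box} $B$ is a set of states with a given assignment, a given marked site (if any), and heights $|z_k-x_k|<r_k$. It is {\bf trapped} if almost all of its states remain regular forever. Define
\[
\Psi(B)=\sum_kr_k^{-1/2}.
\]
A trapped box has $r_k\le1/\delta$, so that $\Psi(B)\ge N\sqrt\delta$.

Each comparison may halve the radii, so a step-by-step estimate would lose a factor exponential in $T$. The following statement, proved in Appendix \ref{A-BOX}, shows that a polynomial loss can be achieved.

\begin{Lem}\label{BOX}
Every trapped box $B$ contains a box $B'$ on which all comparisons of the first $T$ steps have constant outcomes, and such that $\Psi(B')\le CT^4\Psi(B)$.
\end{Lem}

Suppose that $\cR_i$ contains a non-empty invariant open set. By Lemma \ref{NET}, a trapped box $B$ exists. The image of $B'$ after $T$ steps is again a trapped box, with radii multiplied by $\lambda^T$. Its value of $\Psi$ is at most $CT^4\lambda^{-T/2}\Psi(B)$.

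This operation can be repeated indefinitely, and $\Psi$ is bounded below. Hence $\lambda^{T/2}\le CT^4$, which implies $\delta\le C\log\log N/\log N$. Taking $C_0>C$ proves the theorem.\hfill$\Box$

\section{Discussion}
Theorem \ref{MAIN} suggests an explanation for the simulations of \cite{F20} at even $N$. The order parameter used there is the deviation from $\frac12$ of the mean of one difference $\{u_j-u_{j+1}\}$. For the measures in \eqref{OP}, it is close to $1/N$ when $j$ or $j+1$ is marked, and it vanishes otherwise by symmetry. This agrees with the reported value, and with the decreasing fraction of initial conditions that detect it. We have not proved that the simulated orbits lie in the sets $\cR_i$.

For small fixed $\delta$, these phases exist for all even $N\ge6$ up to $\exp(\sqrt{c_0/\delta})$. They are absent beyond $\exp(C\delta^{-1}\log\delta^{-1})$. Such a slow dependence on $N$ would be hard to detect numerically. Theorem \ref{POW} shows that the bound of Theorem \ref{ESC} is optimal for $\cR_0$ along the powers of $2$, up to the factor $\log\log N$. We do not know whether the exponent $2$ in Theorem \ref{MAIN} can be lowered to $1$.

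Two larger questions remain open. The first is the existence of InAsUP for odd $N\ge7$. In that case no two sites are antipodal. Near the evenly spaced configuration, a comparison occurs only between particles whose displacements differ by half a spacing, and its two outcomes are not permutations of one another. Our arguments do not apply to this situation. The second question is whether ergodicity is restored for large $N$ at every fixed $\epsilon<\frac12$. Theorem \ref{ESC} excludes the phases studied here, but it says nothing about invariant sets that are not contained in one of the regular regions.

\appendix
\section{Proof of Lemma \ref{MIX}}\label{A-MIX}
We take $e^{5\tau}\le2$. By \eqref{SLOW}, the weights of a given particle at any two times in $[0,T]$ differ by a factor of at most $2$. By \eqref{RET}, each particle plays the role $c$ or $d$ at most three times in this interval.

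\medskip\noindent
{\sl Proof of (i).} Place a token on a random particle $I_0$ with law $p_0$. If $I_t=d_t$, let $I_{t+1}=I_t$. Otherwise, choose $I_{t+1}$ among $I_t$ and its partner, with probabilities proportional to $p_t$. This transition preserves $p_t$. By \eqref{SLOW} and induction, the law $\mu_t$ of $I_t$ satisfies $\frac12p_t\le\mu_t\le2p_t$. In particular,
\[
\sum_{t<T}\mu_t(d_t)\le4\sum_{t<T}p_0(d_t)\le12 .
\]
A coin with probabilities $q,1-q$ has Shannon entropy at least $(1-|2q-1|)\log2$. Therefore
\[
H(I_1,\dots,I_T\mid I_0)\ge\log2\sum_{t<T}\big(1-\mu_t(d_t)-2X_t\big)\ge(T-12-2X)\log2 .
\]

Lift the site of the token to $\Z$. From $k$, it can move to $2k$ or $2k+1$, with two exceptions. From the site of $d$, it moves to $2k$. From the sites of $b$ and $c$, it moves to $2k-\omega$ or $2k+1$. Distinct integers thus have disjoint sets of successors, and the lifted endpoint determines the path.

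Given $I_0$, the lifted endpoints lie in an interval of length $2^{T+1}$. So at most $2^{T+1}/N+1\le2^{T+2}/N$ paths lead to a given $I_T$. It follows that
\[
\Ent(\mu_T)=\log N-H(I_T)\le(14+2X)\log2 .
\]
Finally, $p_t\le4\mu_T$ implies
\[
\Ent(p_t)\le4\sum_j\mu_T(j)\log_+(4N\mu_T(j))\le4\big(\Ent(\mu_T)+\log4+1\big).
\]

\medskip\noindent
{\sl Proof of (ii).} Let $A$ be the set of all particles $c_t,d_t$ with $t<T$. Then $|A|\le2T$ and $S\le6p_0(A)$. The log-sum inequality gives
\[
p_0(A)\log(N/|A|)\le\Ent(p_0)+\log2 .
\]
Since $\log(N/2T)\ge T/4$ for large $N$, the claim follows from (i).

\medskip\noindent
{\sl Proof of (iii).} Regard $p_t$ as a function of the sites, and define the $\ell^1$-contraction
\[
(\mathcal Af)(2k)=(\mathcal Af)(2k+1)=\tfrac12\big(f(k)+f(k+m)\big).
\]
Let $\tilde p_t$ be obtained by letting each particle carry its weight $p_t$ to its next site. By \eqref{SLOW}, $\|p_{t+1}-\tilde p_t\|_1\le10\theta$.

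A pair $\{j,j'\}$ not involved in rule (M) contributes $|p_t(j)-p_t(j')|$ to $\|\tilde p_t-\mathcal Ap_t\|_1$. The four particles in rule (M) contribute at most twice their total weight, hence at most $2|p_t(b)-p_t(c)|+4S_t$. Summing over $t$, we get
\[
\|p_T-\mathcal A^Tp_0\|_1\le2X+4S+10\tau .
\]
The operator $\mathcal A^T$ spreads a point mass uniformly over $2^T$ consecutive integers, taken modulo $N$. So $\|\mathcal A^Tp_0-\frac1N\|_1\le N2^{-T}\le\frac1N$.\hfill$\Box$

\section{Proof of Lemma \ref{TOP}}\label{A-TOP}
At each step, rotate the sites so that $h=0$. Let $\sigma\in\{0,1\}^{\Z_N}$ be the indicator of $U$, and let $u=|U|/N$. Let $\Gamma$ be the sum of the kicks of $U$ at this step, minus $2u$. We must show that $\sum\Gamma\le-1$. Primes will refer to the next step.

An {\bf ascent} is a site $k$ with $\sigma_{k-1}=0$ and $\sigma_k=1$. We use three counts:
\begin{itemize}
\item $r$ is the number of ascents;
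\item $\rho\ge1$ is the number of classes modulo $m$ that contain an ascent;
\item $Z$ is the number of antipodal pairs with unequal letters.
\end{itemize}
Let $\hat\sigma$ be the word obtained by applying (R) to all $m$ pairs. It has one ascent inside each unequal pair, and one wherever a pair $00$ precedes a pair $11$. The latter occurs once for each class containing two ascents of $\sigma$. So $\hat\sigma$ has $Z+r-\rho$ ascents.

In all cases but one, we shall prove $\sum\Gamma\le-2T/N+N+1$, which is at most $-1$.

\medskip\noindent
{\bf Case 1: $a\in U$.} Then $b\in U$. The rules give
\[
\Gamma=2-2u-Z-2(1-\sigma_c).
\]
The new word is $\hat\sigma$ with the letters $\sigma_d\,1\,\sigma_c\,1$ at sites $0,\dots,3$ replaced by $\sigma_d\,\sigma_c\,1\,1$. This does not increase the number of ascents. Hence
\[
\Gamma\le2-2u-(r'-r)-v,\qquad v=\rho+2(1-\sigma_c)\ge1 .
\]
If $|U|>m$, then $2-2u-v\le-2/N$, and we are done.

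Let $|U|\le m$. It suffices to show that $v=1$ implies $v'\ge3$, since then $\sum v\ge2T-1$. If $v=1$, then $\rho=1$ and $\sigma_c=1$. A single arc containing $b$ and $c$ would have more than $m$ sites. So $U$ consists of two arcs starting at antipodal sites $s$ and $s+m$. One contains $a,b$, and the other contains $d,c$. Read from the site $2s$, with places numbered from $0$, the new word is
\[
(11)^L(01)^Z0\cdots0,\qquad L\ge2,\quad2L+Z=|U| .
\]
The new $b$ has a place between $2$ and $2L-1$. So the new $c$ has a place between $m+2$ and $N-1$. The last $1$ has place at most $m+Z-1$.

If $Z\le2$, then the new $c$ is not in $U$, and $v'\ge3$. If $Z\ge3$, then $m\ge7$, and three ascents at spacing $2$ give $\rho'\ge3$.

\medskip\noindent
{\bf Case 2: $a\notin U$.} Now $\Gamma=2\sigma_d-Z-2u$, and $Z\ge\sigma_d$. If $|U|>m$, then $\Gamma\le-2/N$, and we are done.

Let $|U|\le m$. The new word is $\hat\sigma$ with the letters at sites $0$ and $1$ exchanged. The adjacent letters, at sites $-1$ and $2$, are
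\[
x=\max(\sigma_{-1},\sigma_{m-1}),\qquad y=\min(\sigma_1,\sigma_{m+1}).
\]
Thus $r'=Z+r-\rho+\sigma_d(y-x)$, and
\[
\Gamma=-2u-(r'-r)-v,\qquad v=\rho-\sigma_d(2+y-x).
\]
If $\sigma_d=0$, then $v\ge1$. If $\sigma_d=1$, then $x=0$ forces an ascent at $m$, and $y=1$ forces one at $1$. So $v\ge-1$, and equality requires that $\sigma_d=1$ and that all ascents lie in the classes of $0$ and $1$. In that event the new word, read from the site $0$, is
\begin{equation}\label{COMB}
10\,(11)^L(01)^{Z-1}0\cdots0,\qquad2L+Z=|U| .
\end{equation}
The new marked site $h'$ is $1$ or $2$. The new $d$ is at $h'+m\in[m+1,N-1]$, which lies beyond the block $(11)^L$.

Suppose first that $|U|<m$. It suffices to show that $v=-1$ implies $v'\ge1$, since then $\sum v\ge-1$. This is clear if the new $d$ is not in $U$. Otherwise, it is one of the isolated letters $1$ in \eqref{COMB}. The last $1$ is at a site at most $N-3$. So $0$ and $h'+m$ are ascents, and $y'=0$.
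\begin{itemize}
\item If $h'=1$, then $x'=1$ and $\rho'\ge2$.
\item If $h'=2$, then $L=0$ because $a\notin U$, and $m\ge5$ because $m+2\le N-3$. The ascents $0,3,m+2$ give $\rho'\ge3$.
\end{itemize}
In both cases $v'\ge1$.

Suppose finally that $|U|=m$. Then $\Gamma$ is a non-positive integer, and it vanishes only if $\sigma_d=Z=1$. If it vanished at every step, we would have $r'-r=-1-v$ throughout. As $r$ cannot decrease $N$ times in a row, $v=-1$ at one of the first $N$ steps. By \eqref{COMB} with $Z=1$, the next $d$ is then not in $U$, which is a contradiction. So $\sum\Gamma\le-1$ in this case too.\hfill$\Box$

\section{Proof of Lemma \ref{BOX}}\label{A-BOX}
Divide the heights at time $t$ by $\lambda^t$. The height of a particle then equals its initial height plus a constant that depends only on its route.

\subsection*{Fixing the route of the marked particle}
Prescribe $\omega_0,\dots,\omega_{T-1}$, and apply rule (M) according to this prescription. The height at a site $y$ at time $t$ is then obtained from the initial heights by taking minima and maxima and adding constants. It depends only on the {\bf cone} of $(y,t)$, the set of initial sites from which $y$ can be reached. It is a non-decreasing function of these heights and commutes with adding a constant to all of them. In particular, it is $1$-Lipschitz in the supremum norm. Every $k$ in the cone satisfies
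\begin{equation}\label{CONE}
\dist(2^tk,y)<2^{t+1}.
\end{equation}
The same statements hold for unmarked states, for which the rest of this step is not needed.

Let $Q_t$ be the cone of the site of $c$ at time $t$. By \eqref{CONE}, every $k\in Q_t$ satisfies $\dist(2^t(k-h),m)\le2^{t+3}$. For $t<t'<T$, this implies $\dist(2^{t'}(k-h),0)\le2^{t'+3}$. Since $2^T\le\sqrt N$ and $N$ is large, the sets $Q_t$ are pairwise disjoint and do not contain $h$.

Choose the $\omega_t$ successively, as the true outcomes at the centre of $B$. Let $r_*=\min_kr_k$. For $k\in Q_t$, keep only the top quarter of its interval if $\omega_t=0$, and the bottom quarter if $\omega_t=1$. For the marked particle, keep the central interval of radius $r_*/4$.

On the resulting box, $z_c$ at time $t$ differs from its value at the centre of $B$ by at least $r_*/2$, in the favourable direction. The height $z_a$ differs by at most $r_*/4$. So the prescribed rule is the true rule on this box. The value of $\Psi$ has been multiplied by at most $4$. We now call this box $B$.

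\subsection*{Separating the other comparisons}
For $0\le t<T$ and $q\in\{0,1,2,3\}$, let
\[
A_{t,q}=\{k:\ 2^tk\in qN/4+[0,m)\ \text{mod}\ N\}.
\]
By \eqref{CONE}, for every $(y,t)$, one of the sets $A_{t,q}$ contains the cone of $(y,t)$ and is disjoint from the cone of $(y+m,t)$.

Call a point {\bf generic} if none of its coordinate differences takes one of the finitely many values at which a tie could occur within $T$ steps. At such a point, the {\bf margin} of a particle is the smallest absolute height difference in the comparisons (R) in which it takes part. We label particles by their initial sites.

Put $M=(256T^2)^2$ and $\rho_j=M^{-j}$, and choose $j_0$ with $\rho_{j_0}>\max_kr_k$. Start from a generic point whose $k$-th coordinate is within $r_k/4$ of the centre of $B$. We move this point in stages $j=j_0,j_0+1,\dots$, and particles become {\bf settled} along the way. Initially none is settled.

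At stage $j$, a particle $k$ is {\bf active} if it is not settled and $r_k\ge\rho_j$. Raise the initial height of each active $k$ by
\[
\frac{\rho_j}{16T}\sum_{t,q}s_{t,q}\mathbf 1_{A_{t,q}}(k)\le\frac{\rho_j}4 ,
\]
where the $s_{t,q}\in[0,1]$ are chosen below. Then declare settled each active particle whose margin is at least $4\rho_{j+1}$.

All moves after stage $j$ add up to at most $\rho_{j+1}/2$ in the supremum norm. By the Lipschitz property, a particle settled at stage $j$ keeps its route forever, and its margin stays at least $3\rho_{j+1}$.

Let $u_j$ be the number of unsettled particles at the start of stage $j$. Take the $s_{t,q}$ independent and uniform. The new point is almost surely generic. At each time $t$, the unsettled particles occupy a set of $u_j$ sites that does not depend on the $s_{t,q}$.

Consider such a site $y$ at which a comparison occurs. Choose $q$ so that $A_{t,q}$ separates the two cones as above, and fix all variables except $s_{t,q}$. The height at $y$ minus the height at $y+m$ is a continuous, piecewise affine, non-decreasing function of $s_{t,q}$. Its slope is $\rho_j/(16T)$ wherever the particle at $y$ is active. So the probability that this particle is active and that the difference is less than $4\rho_{j+1}$ in absolute value is at most
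\[
8\rho_{j+1}\cdot\frac{16T}{\rho_j}=\frac{128T}M .
\]
Sum this over the $Tu_j$ possible pairs $(y,t)$. Some generic choice of the $s_{t,q}$ then satisfies
\begin{equation}\label{REC}
u_{j+1}\le n_j+\frac{u_j}{2\sqrt M},\qquad n_j=\#\{k:r_k<\rho_j\}.
\end{equation}
Since $n_j=0$ for large $j$, every particle is eventually settled.

Let $B'$ be centred at the final point, with radius $\rho_{j+1}$ for each particle settled at stage $j$. The coordinate $k$ has moved by at most $r_k/2$, and its new radius is at most $r_k/M$. So $B'\subset B$. In every comparison at the centre of $B'$, the height difference is at least three times the larger of the two radii. By induction on time, all outcomes are constant on $B'$.

It remains to estimate $\Psi(B')$. Summing a geometric series gives $\sum_j\rho_j^{-1/2}n_j\le2\Psi(B)$. Let $\Sigma=\sum_j\rho_j^{-1/2}u_j$. From \eqref{REC} and $u_{j_0}=n_{j_0}=N$, we get
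\[
\Sigma\le2\Psi(B)+2\sqrt M\,\Psi(B)+\tfrac12\Sigma .
\]
Hence $\Psi(B')\le\sqrt M\,\Sigma\le8M\Psi(B)$. Since $M=256^2T^4$, the lemma follows.\hfill$\Box$

\end{document}
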